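\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ty}{\mathtt{t}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\pb}{\overline{\psi}}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\Rf}{R^{\square,\psi}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
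\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\unr}{unr}
\DeclareMathOperator{\tr}{tr}

\title[Extended types and the quadratic twist]{Multiplicities for discrete
series extended types via the unramified quadratic twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11F80, 22E50}

\begin{document}

\begin{abstract}
We give a short proof of Rozensztajn's version of the Breuil--M\'ezard
conjecture for discrete series extended types. Given the usual conjecture,
a symmetry reduces it to the tr\`es ramifi\'e case, where it becomes the
character identity of the Jacquet--Langlands correspondence. The symmetry
also proves, for every $p$-adic field with $p>2$ and all regular weights,
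her conjectural equality between the multiplicities of conjugate types.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$, a finite extension $K/\Q_p$ and a continuous
representation $\rb:G_K\to\GL_2(\Fb)$. The Breuil--M\'ezard conjecture
\cite{BM} predicts the multiplicity of the special fiber of Kisin's ring
$\Rf(w,\ty,\rb)$, whose points are the potentially semi-stable lifts of
$\rb$ with Hodge--Tate type $w$, inertial type $\ty$ and determinant
$\psi\eps$. When the Weil--Deligne representation of such a lift is in the
discrete series, there are at most two possibilities $\ty^+$, $\ty^-$ for
it, and they differ by the unramified quadratic character $\xi$. They define
quotients $\Rf(w,\ty^\pm,\rb)$ of Kisin's ring. Rozensztajn \cite{Roz}
computed the multiplicities $e^\pm$ of their special fibers in terms of the
quaternion division algebra $D$ over $K$.

Call $\rb$ \emph{exceptional} if it is an extension, split or not, of a
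character $\eta$ by $\eta\omega$, where $\omega$ is the cyclotomic
character modulo $p$. Let $\Sigma(w,\ty^+)$ be the locally algebraic
representation of $D^\times$ attached to $(w,\ty^+)$. Her main result is the
following. Theorem \ref{main} is the full statement, which includes her
result for general $K$.

\begin{theo*}
Let $K=\Q_p$, and assume $p\geq5$ if $\rb$ is exceptional. There is a
positive integer-valued linear form $\mu_{\rb}$ on representations of
$D^\times$ modulo $p$ such that, for all $w$, $\psi$ and $\ty^+$,
\[
e(\Rf(w,\ty^+,\rb)/\varpi)=\mu_{\rb}(\Sb(w,\ty^+)).
\]
\end{theo*}

As in \cite{Roz}, we start from the usual Breuil--M\'ezard conjecture in the
form given to it by Gee and Geraghty \cite{GG}, which computes $e^++e^-$.
From there the proof in \cite{Roz} is global. It realizes $\rb$ over a
totally real field, constructs modular lifts of prescribed types, patches
quaternionic modular forms together with a Hecke operator at $p$, and shows
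that the patched module has full support.

We replace all of this by two local observations on $e^+-e^-$. First, let
$\rb$ vary in the moduli stack of Emerton and Gee \cite{EG}, with fixed
determinant. Twisting by $\xi$ exchanges $\ty^+$ and $\ty^-$. It moves most
points of the stack, but it preserves each irreducible component, except
those made of exceptional representations. Hence $e^+=e^-$ if $\rb$ is not
exceptional, and the theorem follows in that case. Second, each remaining
component can be studied at a single tr\`es ramifi\'e point. There
$e^+-e^-$ is read off from the Atkin--Lehner involution on the module with
which Pa\v{s}k\=unas \cite{Pas} proved the usual conjecture.

The first observation holds for every $K$ and $w$, and uses no case of the
Breuil--M\'ezard conjecture. It thus proves the second assertion of
\cite[Conjecture 3.5.13]{Roz}; this is Theorem \ref{equal}. The results on
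inertial types that we quote have partly global proofs, but \cite{Roz}
depends on them too. The tool we add is the stack, and nothing that we quote
about it concerns extended types.

Several ideas come from earlier work. The twist by $\xi$ is used in
\cite[Remark 2.3.5]{Roz} for irreducible $\rb$, which it fixes. That only
the Steinberg components of the stack split when the determinant is fixed is
shown in \cite[Theorem C.1.9]{DEG}; we prove directly the weaker fact that we
need. Extended types are detected with the normalizer of an Iwahori subgroup
already in \cite{BCDT}, and Brauer characters are compared through the
Jacquet--Langlands identity in \cite{GG} (see \cite{Dot} for higher rank).
The closest local work is that of Colmez, Dospinescu and Nizio{\l}
\cite{CDN}. For $K=\Q_p$ and a fixed supercuspidal parameter, they construct
Kisin's rings from the $p$-adic Langlands correspondence and deduce a form of
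the geometric Breuil--M\'ezard conjecture over pseudo-deformation rings.

\subsection{Plan of the article}

Section \ref{rings} recalls the deformation rings, and Section \ref{mult}
states the theorems. The two observations above occupy Sections \ref{twist}
and \ref{tres}. They are combined in Section \ref{proofs}.

\subsection{Notation}

Put $d=[K:\Q_p]$. We write $I_K\subset W_K\subset G_K$ for the inertia, Weil
and Galois groups, and $\eps$ for the cyclotomic character, of Hodge--Tate
weight $1$. Class field theory sends uniformizers to geometric Frobenius
elements. The unramified character with value $a$ on these is $\unr(a)$, and
$\xi=\unr(-1)$. A character of $K^\times$ is also viewed as a character of
$\GL_2(K)$ or $D^\times$, through the determinant or the reduced norm.

Coefficients lie in a finite extension $E/\Q_p$, with ring of integers
$\OO$, uniformizer $\varpi$ and residue field $\F$. We enlarge $E$ freely,
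which does not affect multiplicities. The Hilbert--Samuel multiplicity is
denoted by $e$, with $e(0)=0$. A bar over a representation of a $p$-adic
group denotes the semi-simplified reduction of a stable lattice.

\section{Extended types and their deformation rings}
\label{rings}

\subsection{Extended types}

A Weil--Deligne representation $(r,N)$ of dimension $2$ is \emph{discrete
series} if $r$ is irreducible or $N\neq0$. It is then determined by $r$, and
we call $\ty^+=r$ a \emph{discrete series extended type}. We always write
$\ty=\ty^+|_{I_K}$ and $\ty^-=\ty^+\otimes\xi$. The case $N\neq0$ is the case
where $\ty$ is scalar. If $\ty$ is not scalar, all its extensions to $W_K$
are irreducible. In both cases the discrete series extended types above $\ty$
are unramified twists of each other. So $\ty^+$ and $\ty^-$ are the only ones
with determinant $\det\ty^+$.

A Hodge--Tate type is a family $w=(n_\tau,m_\tau)_{\tau:K\to E}$ of integers
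with $n_\tau\geq0$, and $w_0$ is the zero family. A representation $\rho$ of
$G_K$ is \emph{of type $(w,\ty^+)$} if it is potentially semi-stable with
weights $(m_\tau,m_\tau+n_\tau+1)_\tau$ and $\WD(\rho)$ is the discrete series
representation with $r\simeq\ty^+$. A character $\psi:G_K\to\OO^\times$ is
\emph{compatible} with $(w,\ty^+)$ if it is de Rham of weights
$(n_\tau+2m_\tau)_\tau$ and $\WD(\psi\eps)=\det\ty^+$. This determines
$\psi$, and every $\rho$ of type $(w,\ty^\pm)$ then has determinant
$\psi\eps$. From now on $\psi$ is compatible with $(w,\ty^+)$, and
$\det\rb=\pb\omega$.

\subsection{Deformation rings}

Let $\Rf(w,\ty,\rb)$ be the reduced, $\OO$-flat quotient of the framed
deformation ring whose points in characteristic $0$ are the potentially
semi-stable lifts of Hodge--Tate type $w$, inertial type $\ty$ and
determinant $\psi\eps$. It is zero or of pure dimension $d+4$ \cite{Kis08}.

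Following \cite{Roz}, $\Rf(w,\ty^+,\rb)$ is the reduced quotient given by the
irreducible components that contain a point of type $(w,\ty^+)$. Likewise
$\Rf(w,\ty^{ds},\rb)$ is given by the components that contain a point of type
$(w,\ty^+)$ or $(w,\ty^-)$. We denote the multiplicities of these rings
modulo $\varpi$ by $e(w,\ty^+,\rb)$ and $e(w,\ty^{ds},\rb)$.

\section{Multiplicities}
\label{mult}

\subsection{Representations attached to an extended type}

Let $\pi_G(\ty^+)$ be the discrete series representation of $\GL_2(K)$ with
parameter $\ty^+$. We normalize the correspondence as in \cite{Roz}, so that
the Steinberg representation $\St$ has $r=1\oplus\WD(\eps)$. Let
$\pi_D(\ty^+)$ be its Jacquet--Langlands transfer to $D^\times$. The
algebraic representation
$V_w=\bigotimes_\tau\Sym^{n_\tau}\otimes\det^{m_\tau}$ makes sense for both
groups, and we put
\[
\Sigma(w,\ty^+)=\pi_D(\ty^+)\otimes V_w .
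\]
Its central character is $\psi$. As $D^\times/K^\times$ is compact, it has a
stable lattice. So $\Sb(w,\ty^+)$ is an element of the Grothendieck group
$\mathcal{R}_{\pb}$ of finite-dimensional smooth $\Fb$-representations of
$D^\times$ with central character $\pb$.

The kernel of $\xi$ on $D^\times$ is $K^\times\OO_D^\times$. By Clifford
theory, $\pi_D(\ty^+)|_{\OO_D^\times}$ is irreducible if
$\ty^+\not\simeq\ty^-$, and has two constituents if $\ty^+\simeq\ty^-$.

\subsection{The result of Gee and Geraghty}

Consider the following two situations.
\begin{itemize}
\item[(A)] $K=\Q_p$, $w$ is arbitrary, and $p\geq5$ if $\rb$ is exceptional.
\item[(B)] $K$ is arbitrary, $w=w_0$, and $\rb$ is not exceptional.
\end{itemize}

\begin{theo}
\label{GG}
In situations \textup{(A)} and \textup{(B)} there is a linear form $i_{\rb}$
on the Grothendieck group of finite-dimensional smooth
$\Fb$-representations of $\OO_D^\times$, depending only on $\rb$, such that
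$e(w,\ty^{ds},\rb)=i_{\rb}(\overline{\sigma\otimes V_w})$ for each
irreducible constituent $\sigma$ of $\pi_D(\ty^+)|_{\OO_D^\times}$.
\end{theo}

This is the usual Breuil--M\'ezard conjecture, transferred to $\OO_D^\times$
in \cite[Theorem 4.2 and \S5]{GG}. For the conjecture itself, see
\cite{Kis09,Pas,HT,Tun} in situation (A). In situation (B) see \cite{GK},
and \cite[\S8.6]{EG} for the version that includes semi-stable rings. Fixing
the determinant does not change the multiplicities
\cite[Lemma 4.3.1]{EG14}.

\subsection{Multiplicity formulas}

We shall prove the next two theorems.

\begin{theo}
\label{main}
In situations \textup{(A)} and \textup{(B)} there is a linear form
$\mu_{\rb}:\mathcal{R}_{\pb}\to\Z$, non-negative on irreducible
representations, such that
\[
e(w,\ty^+,\rb)=\mu_{\rb}(\Sb(w,\ty^+))
\]
for every $(w,\ty^+)$ that is compatible with some lift $\psi$ of
$\pb=\omega^{-1}\det\rb$.
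\end{theo}

\begin{theo}
\label{equal}
For any $K$, $w$ and $\ty^+$, if $\rb$ is not exceptional then
$e(w,\ty^+,\rb)=e(w,\ty^-,\rb)$.
\end{theo}

\begin{rema}
Theorem \ref{main} gives Theorems 3.5.1 and 3.5.2 of \cite{Roz}, including
the choice of sign made there. In that paper one fixes a uniformizer
$\varpi_K$, a square root $\sqrt{\varpi_K}$, and a square root $\alpha$ of
$\pb(\varpi_K)^{-1}$. Let $a$ be the lift of $\alpha$ with
$a^2=\psi(\varpi_K)^{-1}$. Put $|w|=n+2m$ for $w=(n,m)$, and $|w_0|=0$. The
representations of $\mathcal{G}=D^\times/\varpi_K^\Z$ used there are
\[
\sigma_{\mathcal G}(\ty)=\pi_D(\ty^+)\otimes\unr(a\sqrt{\varpi_K}^{\,|w|}),
\qquad \sigma_w=V_w\otimes\unr(\sqrt{\varpi_K}^{\,-|w|}).
\]
(We follow \cite[\S5.7]{Roz}. The square root, which central characters
force, is omitted in the statement of Theorem 3.5.1.) Their tensor product is
$\Sigma(w,\ty^+)\otimes\unr(a)$. So the linear form required there sends an
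irreducible $\gamma$ to $\mu_{\rb}(\gamma\otimes\unr(\alpha)^{-1})$ if this
twist has central character $\pb$, and to $0$ otherwise.
\end{rema}

\section{The unramified quadratic twist}
\label{twist}

In this section $K$ and $w$ are arbitrary, and $\rb$ varies.

\subsection{The moduli stack}

Let $\X$ be the formal algebraic stack over $\OO$ of \'etale
$(\varphi,\Gamma)$-modules of rank $2$ for $K$. Its points over $\Fb$, or
over a finite $\OO$-algebra, are the representations of $G_K$. We use the
following facts from \cite{EG}.

\begin{itemize}
\item[(S1)] $\X_{\mathrm{red}}$ is an algebraic stack of finite type over
$\F$, of dimension $d$ (Theorem 1.2.1).

\item[(S2)] There is a unique $\OO$-flat closed substack $\X(w,\ty)$ whose
points over finite flat $\OO$-algebras are the potentially semi-stable
representations of Hodge--Tate type $w$ and inertial type $\ty$. It is a
$p$-adic formal algebraic stack of finite type. Kisin's ring
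$R^\square(w,\ty,\rb)$, with free determinant, is a versal ring at $\rb$. The
same holds for potentially crystalline representations (\S4.8).

\item[(S3)] Let $L/K$ be finite Galois with $\ty|_{I_L}$ trivial, and let
$L_0\subset L$ be the maximal subfield unramified over $\Q_p$. There is a
stack $\mathcal{C}$ of Breuil--Kisin--Fargues modules, representable and
proper over $\X$, to which every $\OO_{E'}$-point of $\X(w,\ty)$ lifts, for
$E'/E$ finite. A point of $\mathcal{C}$ over a flat $\OO$-algebra $B$,
topologically of finite type, gives functorially a projective
$L_0\otimes_{\Q_p}B[1/p]$-module with semi-linear actions of $\varphi$ and
$\Gal(L/K)$. For $B=\OO_{E'}$ this is $D_{st}(\rho|_{G_L})$
(\S\S4.5--4.8).

\item[(S4)] The Herr complex of a family of $(\varphi,\Gamma)$-modules over
an $\Fb$-algebra of finite type is perfect in degrees $[0,2]$ and commutes
with base change. It computes Galois cohomology at closed points, and its
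$H^1$ classifies extensions (\S5.1).
\end{itemize}

A \emph{chart} is a smooth morphism $\Spf A\to\X(w,\ty)$. The ring $A$ is
flat and topologically of finite type over $\OO$, hence excellent \cite{Val}.
Each $x\in\Max A[1/p]$ gives a Galois representation $\rho_x$.

\subsection{Substacks of fixed extended type}

The next lemma is a weak form of the existence of Weil--Deligne
representations in families, for which see \cite[\S6.1]{EGH} and, for tame
types, \cite{Wan}.

\begin{lemm}
\label{closed}
For any chart, the locus in $\Max A[1/p]$ where $\WD(\rho_x)$ is discrete
series is Zariski open, and the locus of type $(w,\ty^+)$ is Zariski closed
in it.
\end{lemm}

\begin{proof}
The first locus is everything if $\ty$ is not scalar. Otherwise it is the
complement of the potentially crystalline locus, which is closed by (S2).
Inside it, the type $(w,\ty^+)$ is characterized by the equations
$\tr(g\mid\WD(\rho_x))=\tr\ty^+(g)$ for $g\in W_K$. Fontaine's recipe, applied
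to the module in (S3), makes the left-hand sides into functions on the generic
fiber of $\mathcal{C}\times_\X\Spf A$. So the equations define a closed
subspace of this generic fiber. Its image in $\Max A[1/p]$ is the set of $x$
satisfying them, and this image is Zariski closed by the proper mapping
theorem \cite[9.6.3]{BGR}.
\end{proof}

\begin{prop}
\label{substack}
\begin{enumerate}
\item The locus of type $(w,\ty^+)$ is Zariski open in
$\Max\Rf(w,\ty,\rb)[1/p]$. If $\ty^+\not\simeq\ty^-$, then
$e(w,\ty^+,\rb)+e(w,\ty^-,\rb)=e(w,\ty^{ds},\rb)$.
\item There are closed substacks $\X(w,\ty^\pm)$ of $\X(w,\ty)$, exchanged by
the twist by $\xi$, with versal rings $\Rf(w,\ty^\pm,\rb)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a chart $A$ and a closed point $y$ of $\Spec A/\varpi$ above $\rb$. The
rings $\widehat{A}_y$ and $R^\square=R^\square(w,\ty,\rb)$ are both versal.
So there is a ring $S$ that is a power series ring over each of them,
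compatibly with the Galois representations. In particular Lemma \ref{closed}
holds for $R^\square$. Once the determinant is fixed, the discrete series
locus is the union of the loci of types $(w,\ty^+)$ and $(w,\ty^-)$. These are
closed in it, and equal or disjoint, so they are open. If they are disjoint,
no irreducible component meets both. This gives (1), by additivity of
multiplicities.

It follows that $\Rf(w,\ty^+,\rb)$ is the reduced quotient of $R^\square$
defining the closure of the locus of type $(w,\ty^+)$. Let $A^+$ be the
quotient of $A$ defined in the same way. The maps from $A$ and $R^\square$ to
$S$ are regular, and the reduced closure of a locally closed subset commutes
with regular base change. Hence
\[
A^+\otimes_AS=\Rf(w,\ty^+,\rb)\otimes_{R^\square}S .
\]
This describes the completions of $A^+$ independently of the chart. So the
$A^+$ descend to a closed substack $\X(w,\ty^+)$ with the required versal
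rings. The twist by $\xi$ preserves $\X(w,\ty)$ and exchanges the points of
types $(w,\ty^\pm)$, hence also their closures.
\end{proof}

\subsection{Irreducible components}

We now work over $\Fb$. By (S4) and Tate duality, having a given character as
a quotient is a closed condition in a family. Hence the $\rb$ with
determinant $\pb\omega$ form a reduced closed substack $\Y$ of
$\X_{\mathrm{red}}$. For each of the finitely many characters $\eta$ with
$\eta^2=\pb$, the extensions of $\eta$ by $\eta\omega$ form a reduced closed
substack $\cS_\eta$ of $\Y$. It is irreducible, being the image of the affine
space $H^1(G_K,\omega)$. The exceptional points of $\Y$ are exactly the points
of the $\cS_\eta$.

\begin{lemm}
\label{components}
We have $\dim\Y\leq d-1$. An irreducible component of $\Y$ that is not one of
the $\cS_\eta$ is stable under the twist by $\xi$.
\end{lemm}

\begin{proof}
The connected group $\mathbb{G}_m$ acts on $\X_{\mathrm{red}}$ by unramified
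twists, so it preserves each component. The determinant is therefore constant
on no component, and the bound follows from (S1).

For the second assertion it is enough to cover $\Y$ by the $\cS_\eta$ and
finitely many irreducible closed subsets stable under $\xi$. There are
finitely many irreducible $\rb$ in $\Y$. Each is induced from the unramified
quadratic extension, so it is fixed by $\xi$.

The characters of $G_K$ form finitely many families $\chi_x=\chi\unr(x)$,
with $x\in\mathbb{G}_m$. Fix one, and let $U\subset\mathbb{G}_m$ be the open
set where $\chi_x^2\neq\pb$. On $U$ we have
$H^2(G_K,\omega\pb\chi_x^{-2})=0$. By (S4), the $H^1$ of the family
$\omega\pb\chi_x^{-2}$ is then a finite $\OO(U)$-module whose formation
commutes with specialization. If $c_1,\dots,c_r$ generate it, the class
$\sum y_ic_i$ defines a morphism $U\times\mathbb{A}^r\to\Y$. The $\Fb$-points
of the image are all the extensions
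\[
0\to\omega\pb\chi_x^{-1}\to\rb\to\chi_x\to0,\qquad x\in U .
\]
Since $U=-U$, this set is stable under $\xi$. So is its closure, which is
irreducible. Finally, the extensions with $x\notin U$ lie in $\cS_{\chi_x}$.
\end{proof}

For an irreducible reduced closed substack $C\subset\Y$, let $m_C(\rb)$ be
its Hilbert--Samuel multiplicity at $\rb$, computed on any smooth cover. It
is $0$ outside $C$ and $1$ at smooth points of $C$. Put
$m_\eta=m_{\cS_\eta}$.

\begin{prop}
\label{difference}
There are integers $c_\eta(w,\ty^+)$ such that for every $\rb$ in $\Y$,
\[
e(w,\ty^+,\rb)-e(w,\ty^-,\rb)=\sum_{\eta^2=\pb}c_\eta(w,\ty^+)\,m_\eta(\rb).
\]
\end{prop}

\begin{proof}
The special fiber of $\X(w,\ty^\pm)$ is supported on $\Y$. Its versal rings
have pure dimension $d+3$, of which $4$ is due to the framing, so it has pure
dimension $d-1$. By Lemma \ref{components} its components are components of
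$\Y$. Write its cycle as $\sum_Cn_C^\pm[C]$. The associativity formula for
multiplicities gives $e(w,\ty^\pm,\rb)=\sum_Cn_C^\pm m_C(\rb)$. By
Proposition \ref{substack} we have $n^-_C=n^+_{C\otimes\xi}$. So
$n_C^+=n_C^-$ unless $C$ is one of the $\cS_\eta$.
\end{proof}

\section{The tr\`es ramifi\'e case}
\label{tres}

\subsection{Statement}

In this section $K=\Q_p$, $p\geq5$, $w=(n,m)$, and $\rb$ is a tr\`es
ramifi\'e extension of $\eta$ by $\eta\omega$. This means that its class lies
outside the line spanned by the units in the plane $H^1(G_{\Q_p},\omega)$.

Let $G=\GL_2(\Q_p)$, with center $Z$. Let $G_0=Z\GL_2(\Z_p)$, and let $G_1$
be the normalizer of the standard Iwahori subgroup. These are the stabilizers
of a vertex and of an adjacent edge of the tree, and they generate $G$. The
group $J=G_0\cap G_1$ is the kernel of $\xi$ on $G_1$. For a
finite-dimensional representation $\gamma$ of $G_1$ or $D^\times$ in
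characteristic $p$, put
\[
\Delta_\eta(\gamma)=[\gamma:\eta]-[\gamma:\xi\eta].
\]

\begin{prop}
\label{onepoint}
We have $e(w,\ty^+,\rb)-e(w,\ty^-,\rb)=\Delta_\eta(\Sb(w,\ty^+))$.
\end{prop}

If $\ty^+\simeq\ty^-$ both sides vanish. So we assume
$\ty^+\not\simeq\ty^-$ in the rest of the section.

\subsection{A character computation}

Let $\sigma(\ty)$ and $\sigma^{\mathrm{cr}}(\ty)$ be Henniart's types for
$\GL_2(\Z_p)$ \cite[Appendix]{BM}, and let $\st$ be the Steinberg
representation of $\GL_2(\F_p)$. We define a $G_1$-subrepresentation
$\Lambda$ of $\pi_G=\pi_G(\ty^+)$ as follows.
\begin{itemize}
\item If $\pi_G=\St\otimes\chi$, then $\Lambda=\xi\chi$, spanned by the
Iwahori-fixed vector of $\St$. On $\GL_2(\Z_p)$ we have
$\ind_J^{G_0}\Lambda=(\st\otimes\chi)\oplus\chi
=\sigma(\ty)\oplus\sigma^{\mathrm{cr}}(\ty)$.
\item If $\pi_G$ is supercuspidal, it is compactly induced from $G_0$ or
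$G_1$ \cite[\S15]{BH}. The first case would give
$\pi_G\simeq\pi_G\otimes\xi$. So $\pi_G=\text{c-}\!\ind_{G_1}^G\Lambda$, and on
$\GL_2(\Z_p)$ we have $\ind_J^{G_0}\Lambda=\sigma(\ty)$ \cite[A.3]{BM}.
\end{itemize}

\begin{lemm}
\label{JL}
We have
$\Delta_\eta(\overline{\Lambda\otimes V_w})=-\Delta_\eta(\Sb(w,\ty^+))$.
\end{lemm}

\begin{proof}
Let $\tilde\eta$ be the lift of $\eta$ with $\tilde\eta^2=\psi$. Let $H$ be
$G_1$ or $D^\times$. Then $H/\Q_p^\times$ is an extension by a pro-$p$ group
of a dihedral group, of order $2(p-1)$ or $2(p+1)$ respectively. The elements
of the dihedral group with $\xi=-1$ are represented, each equally often, by
\[
s_u=\begin{pmatrix}0&1\\ [u]p&0\end{pmatrix}\quad(u\in\F_p^\times),
\qquad\text{respectively}\qquad
s'_z=[z]\varpi_D\quad(z\in\F_{p^2}^\times).
\]
Here $\varpi_D^2=p$ and $\varpi_D[z]=[z^p]\varpi_D$. These elements have order
$2$ in $H/\Q_p^\times$. Let $X$ be a finite-dimensional continuous
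$E$-representation of $H$ with central character $\psi$. Orthogonality of
characters, applied to the Brauer character of the reduction of
$X\otimes\tilde\eta^{-1}$, shows that $\Delta_\eta(\overline X)$ is the mean
of $\tilde\eta^{-1}\tr X$ over the $s_u$, respectively the $s'_z$.

If $u=z^{p+1}$, then $s_u$ and $s_z'$ both have characteristic polynomial
$T^2-[u]p$. So $\tilde\eta$ and $\tr V_w$ take the same values on them. The
map $z\mapsto u$ is surjective with fibers of equal size. It remains to see
that
\[
\tr\Lambda(s_u)=-\tr\pi_D(\ty^+)(s'_z).
\]
This is clear if $\pi_G=\St\otimes\chi$, as then $\pi_D(\ty^+)=\chi$. In the
supercuspidal case the right-hand side is the value at $s_u$ of the character
of $\pi_G$, by the Jacquet--Langlands identity. This value is the trace of
$s_u$ on $\pi_G^U$, for a small open normal subgroup $U\subset J$ of $G_1$.
Now $G/G_1$ is the set of edges of the tree. So
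$\pi_G=\Lambda\oplus\pi'\oplus\pi''$, where $\pi'$ and $\pi''$ are supported
on the two sides of the standard edge. The group $U$ preserves $\pi'$ and
$\pi''$, and $s_u$ exchanges them. Hence the trace is $\tr\Lambda(s_u)$.
\end{proof}

\subsection{The module of Pa\v{s}k\=unas}

Let $(R,\m)$ be the universal deformation ring of $\rb$ with determinant
$\psi\eps$. Let $R(w,\ty)$ and $R(w,\ty^\pm)$ be the unframed versions of our
rings, and $R^{\mathrm{cr}}(w,\ty)$ the potentially crystalline one. The
framed rings are power series rings over these, so the multiplicities agree.

In \cite[\S6.2]{Pas}, Pa\v{s}k\=unas considers a smooth $\F$-representation
$\beta$ of $G$, of finite length and with socle $\St\otimes\eta$, and a flat
deformation $N$ of its Pontryagin dual to $R$, on which $Z$ acts by
$\psi^{-1}$. For $x\in\Max R[1/p]$, the dual of the specialization of $N$ at
$x$ is a unitary Banach representation $B_x$ of $G$ with reduction $\beta$.
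Like $\beta$, it has no non-zero finite-dimensional subrepresentation.

Let $H$ be $G_0$, $G_1$ or $J$. Let $\Theta$ be a finitely generated
$\OO$-module with a continuous action of $H$ of central character $\psi$. We
denote by $M_H(\Theta)$ the compact $R$-module of $H$-coinvariants of
$N\otimes_\OO\Theta$. By construction its fibers at $\m$ and at $x$ are dual
to $\Hom_H(\Theta,\beta)$ and $\Hom_H(\Theta,B_x)$. The functor $M_{G_0}$ is
the functor $M$ of \cite{Pas}. The proof there of the usual conjecture for
$\rb$ (\S\S2, 4 and 6.2, ending with Theorem 6.24) gives the following.

\begin{itemize}
\item[(P1)] $M_{G_0}$ is exact, with values in finitely generated
$R$-modules.
\item[(P2)] If $\sigma$ is irreducible, then $M_{G_0}(\sigma)=0$ unless
$\sigma=\overline{\st}\otimes\eta$. In that case it is cyclic, of dimension
$1$ and multiplicity $1$.
\item[(P3)] If $\Theta$ is a lattice in $\sigma(\ty)\otimes V_w$, with $Z$
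acting by $\psi$, then the support of $M_{G_0}(\Theta)$ is $\Spec R(w,\ty)$,
which is empty or of pure dimension $2$. The length at each generic point is
$1$. The same holds for $\sigma^{\mathrm{cr}}(\ty)$ and
$R^{\mathrm{cr}}(w,\ty)$.
\item[(P4)] If $\rho_x$ is absolutely irreducible, then $B_x$ contains the
representation attached to $\rho_x$ by the $p$-adic Langlands correspondence.
So if $\rho_x$ is moreover of type $(w,\ty^\pm)$, then $B_x$ contains
$\pi_G(\ty^\pm)\otimes V_w$.
\end{itemize}
The description of locally algebraic vectors in (P4) is due to Colmez and
Emerton; see \cite[Theorem 1.3]{CDP}.

Since $[G_1:J]=2$ and $p$ is odd, for a representation $\Theta$ of $G_1$ we
have
\begin{equation}
\label{split}
M_{G_1}(\Theta)\oplus M_{G_1}(\xi\Theta)=M_J(\Theta)
=M_{G_0}(\ind_J^{G_0}\Theta).
\end{equation}
Thus $M_{G_1}$ is exact. It takes lattices to $\OO$-flat modules, and torsion
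representations to modules of dimension at most $1$.

\subsection{Proof of Proposition \ref{onepoint}}

Suppose first that $\ty$ is scalar and $n=0$. Then $\Sigma(w,\ty^+)$ is a
character $\lambda$, and a representation of type $(w,\ty^+)$ is an extension
of $\lambda$ by $\lambda\eps$. It can lift $\rb$ only if
$\overline\lambda=\eta$. In that case $R(w,\ty^-)=0$, while (P2) and (P3) give
$R^{\mathrm{cr}}(w,\ty)=0$ and $e(R(w,\ty)/\varpi)=1$. So
$e(w,\ty^+,\rb)=[\overline\lambda:\eta]$. The same argument for $\ty^-$ gives
$e(w,\ty^-,\rb)=[\overline\lambda:\xi\eta]$, as required.

In all other cases the representations of type $(w,\ty^\pm)$ are absolutely
irreducible. Choose a $G_1$-stable lattice $\Theta$ in $\Lambda\otimes V_w$,
and put $M^+=M_{G_1}(\Theta)$ and $M^-=M_{G_1}(\xi\Theta)$. By \eqref{split}
and (P3), these modules are supported on $\Spec R(w,\ty)$. We compute their
lengths at the generic point of a component $C$.

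\emph{If $C$ is a component of $\Spec R(w,\ty^+)$}, the two lengths add up to
$1$. The points $x$ of type $(w,\ty^+)$ are dense in $C$ by Proposition
\ref{substack}. At these points $\Lambda\otimes V_w\subset B_x$ by (P4), so
the fiber of $M^+$ is non-zero. Hence $M^+$ has length $1$ and $M^-$ has
length $0$. For $\ty^-$ the roles are exchanged.

\emph{Otherwise $\ty$ is scalar and $C$ is potentially crystalline}, and the
two lengths add up to $2$. Write $\pi_G=\St\otimes\chi$. At each closed point
$x$ of $C[1/p]$, (P3) gives a non-zero $G_0$-map $f:\chi\otimes V_w\to B_x$.
Being $J$-equivariant, $f$ is the sum of a $G_1$-map from $\chi\otimes V_w$
and a $G_1$-map from $\xi\chi\otimes V_w$. Suppose that one of these is zero.
As $G_0$ and $G_1$ generate $G$, the image of $f$ is then a
finite-dimensional subrepresentation of $B_x$, which is impossible. So both
$M^+$ and $M^-$ have $C$ in their support, and both lengths are $1$.

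The cycle of $M^+$ minus that of $M^-$ is therefore the cycle of
$R(w,\ty^+)$ minus that of $R(w,\ty^-)$. All four modules are $\OO$-flat, so
this equality persists modulo $\varpi$ \cite[Proposition 2.2.13]{EG14}. For an
$\F$-representation $\gamma$ of $G_1$, let $\nu(\gamma)$ be the multiplicity
of $M_{G_1}(\gamma)$ in dimension $1$. It is additive in $\gamma$, and we have
obtained
\[
e(w,\ty^+,\rb)-e(w,\ty^-,\rb)=\nu(\overline\Theta)-\nu(\xi\overline\Theta).
\]

By Lemma \ref{JL} it suffices to show that
$\nu(\gamma)-\nu(\xi\gamma)=-\Delta_\eta(\gamma)$ for each irreducible
$\gamma$ with central character $\pb$. Such a $\gamma$ is trivial on the
pro-$p$ Iwahori subgroup, modulo which $J$ is abelian. So either $\gamma$ is
induced from $J$, and both sides vanish, or it is a character
$\eta'\circ\det$ with $\eta'^2=\pb$. In the second case
$\ind_J^{G_0}\gamma=\eta'\oplus(\overline{\st}\otimes\eta')$. If $\eta'$ is
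neither $\eta$ nor $\xi\eta$, then $\eta'/\eta$ is ramified, and both sides
vanish by \eqref{split} and (P2). Finally, again by \eqref{split} and (P2),
the module $M_{G_1}(\eta)\oplus M_{G_1}(\xi\eta)$ has multiplicity $1$ and is
cyclic, hence indecomposable. Its second summand is non-zero, because
$\xi\eta\subset\St\otimes\eta\subset\beta$. So $\nu(\xi\eta)=1$ and
$\nu(\eta)=0$. \qed

\section{Proof of the main theorems}
\label{proofs}

\subsection{Proof of Theorem \ref{equal}}

If $\rb$ is not exceptional it lies on no $\cS_\eta$. So the right-hand side
in Proposition \ref{difference} is zero. \qed

\subsection{Proof of Theorem \ref{main}}

Write $e^\pm=e(w,\ty^\pm,\rb)$ and $\Sb=\Sb(w,\ty^+)$. We first have
\begin{equation}
\label{sum}
e^++e^-=i_{\rb}(\Sb|_{\OO_D^\times}).
\end{equation}
If $\ty^+\not\simeq\ty^-$, this follows from Theorem \ref{GG} and Proposition
\ref{substack}. If $\ty^+\simeq\ty^-$, both sides are $2e(w,\ty^{ds},\rb)$,
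since $\pi_D(\ty^+)|_{\OO_D^\times}$ has two constituents. Next,
\begin{equation}
\label{diff}
e^+-e^-=\sum_{\eta^2=\pb}m_\eta(\rb)\,\Delta_\eta(\Sb),
\end{equation}
where for any $K$ we put $\Delta_\eta(\gamma)=[\gamma:\eta]-[\gamma:\xi\eta]$.
Indeed both sides vanish if $\rb$ is not exceptional. Otherwise $K=\Q_p$ and
$p\geq5$. A general class in $H^1(G_{\Q_p},\omega)$ is then tr\`es ramifi\'e
and gives a smooth point of $\cS_\eta$. Being non-split, this point lies on no
other $\cS_{\eta'}$. Comparing Propositions \ref{difference} and
\ref{onepoint} there gives $c_\eta(w,\ty^+)=\Delta_\eta(\Sb)$, whence
\eqref{diff}.

Adding \eqref{sum} and \eqref{diff}, we get $e^+=\mu_{\rb}(\Sb)$ for the
linear form
\[
\mu_{\rb}(\gamma)=\frac12\Bigl(i_{\rb}(\gamma|_{\OO_D^\times})
+\sum_{\eta^2=\pb}m_\eta(\rb)\,\Delta_\eta(\gamma)\Bigr),
\]
which depends only on $\rb$.

It remains to check that $\mu_{\rb}(\gamma)$ is a non-negative integer for
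each irreducible $\gamma$ in $\mathcal{R}_{\pb}$. Such a $\gamma$ is trivial
on the pro-$p$ group of principal units of $D$, so its image is finite of
order prime to $p$. It therefore lifts to a smooth irreducible representation
in characteristic $0$, whose central character is the Teichm\"uller lift of
$\pb$. This lift is $\Sigma(w_0,\ty_\gamma^+)$ for some $\ty_\gamma^+$. Hence
$\mu_{\rb}(\gamma)=e(w_0,\ty_\gamma^+,\rb)$ lies in $\Z_{\geq0}$. \qed

\begin{rema}
For non-exceptional $\rb$, the hypotheses (A) and (B) were used only through
Theorem \ref{GG}. For such $\rb$, over any $K$, the whole of
\cite[Conjecture 3.5.13]{Roz} therefore follows from the usual
Breuil--M\'ezard conjecture.
\end{rema}

\end{document}
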